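\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title{Lattice bases with prescribed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a basis of a positive definite integral lattice is the list of the norms of its vectors. For lattices of rank at least $4$, we prove a local-global principle for bases whose norms lie in prescribed infinite sets. It follows that a maximal order in a definite rational quaternion algebra has a $\z$-basis with norms in any given infinite set of positive integers prime to the discriminant. In rank at least $6$, all the norms can be taken equal to any sufficiently large integer allowed by the local conditions. In rank $3$ the principle fails even for generating sets, which answers a question of Goren and Love.
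\end{abstract}

\maketitle

\section{Introduction}

By a {\it lattice} we mean a free $\z$-module $L$ of finite rank $r$ with a positive definite quadratic map $Q:L\to\z$. The integer $Q(x)$ is called the {\it norm} of $x$. For a prime $p$, put $L_p=L\otimes\z_p$. We fix one basis of $L$ and compute all determinants with respect to it. A basis $e_1,\dots,e_r$ of $L$ or of $L_p$ is called {\it oriented} if $\det(e_1,\dots,e_r)=1$, and its {\it type} is $(Q(e_1),\dots,Q(e_r))$. We say that an $r$-tuple of positive integers is {\it eligible} if it is the type of an oriented basis of $L_p$ for every prime $p$. An integer $n$ is called eligible if $(n,\dots,n)$ is. Any basis of $L$ becomes oriented after a change of sign, so its type is eligible. We are interested in the converse.

Finding a basis with given norms is more demanding than finding a generating set with those norms. Conway and Sloane \cite{CS} found a lattice of rank $11$ which is generated by its minimal vectors but has no basis of minimal vectors. Martinet and Sch\"urmann \cite{MS} showed that the least rank in which this happens is $10$.

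For large norms, the question arises in the theory of supersingular elliptic curves. The endomorphism ring of such a curve in characteristic $p$ is a maximal order $\mathcal O$ in a definite quaternion algebra. For a prime $\ell\ne p$, closed walks in the $\ell$-isogeny graph give the elements of $\mathcal O$ whose norms are powers of $\ell$. Kohel \cite{Ko} proposed computing $\mathcal O$ from such walks, and the subring generated by two of them was studied in \cite{BCE}. Goren and Love \cite{GL} proved that $\mathcal O$ is generated as a $\z$-module by its elements of norm in $S$, for any infinite set $S$ of positive integers prime to $p$. They deduced this from a local-global principle for generating sets of lattices of rank at least $4$, and they asked whether rank $3$ is enough \cite[Section 2.1]{GL}. Recently, Eisentr\"ager, Goren, Iezzi, Kir, K{\i}r{\i}ml{\i}, Love, Mahaney, Park and Sabitova \cite{E} bounded the number of generators. They showed that three elements with norms in $S$ generate $\mathcal O$ as a ring, and that seven such elements generate it as a $\z$-module. To our knowledge, seven is the best bound known.

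In this article, we show that four elements suffice, that is, $\mathcal O$ has a {\it basis} with norms in $S$. It also has a basis $1,\alpha,\beta,\gamma$ in which $\alpha,\beta,\gamma$ have norms in $S$ (Theorem \ref{thmquat}). These facts come from a general principle. If $r\ge4$ and $S_1,\dots,S_r$ are sets of positive integers, then $S_1\times\cdots\times S_r$ contains types of bases of $L$ with all entries arbitrarily large if and only if it contains eligible tuples with all entries arbitrarily large (Theorem \ref{thmsets}). For $r=3$ we give a counterexample, which also answers the question of Goren and Love in the negative (Proposition \ref{propthree}). For $r\ge6$ we prove more: for every sufficiently large eligible integer $n$, there is a basis of $L$ all of whose vectors have norm $n$ (Theorem \ref{thmequal}). We do not know whether this last statement holds for $r=4$ and $5$, and we give no explicit bounds for the norms.

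The idea of approximating local generators by global vectors of the same norm is due to Goren and Love, who used a theorem of Sardari \cite{Sa} on forms in at least four variables. Such an approximation controls the index of the resulting sublattice only at finitely many primes, and further vectors are needed to remove the other primes. We start instead from a global basis and correct its norms by operations that preserve the determinant. Each correction asks for a vector of given norm in a coset of a sublattice, which may have rank as small as $3$. We therefore use the estimates of Iwaniec \cite{Iw} and Duke \cite{Du}, and we introduce auxiliary primes to stay away from the exceptional square classes. For equal norms, we fix a sublattice by a compactness argument and solve the remaining equation in its orthogonal complement, a device familiar from the work of Hsia, Kitaoka and Kneser \cite{HKK}.

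We write $B(x,y)=Q(x+y)-Q(x)-Q(y)$, so that $B(x,x)=2Q(x)$. If $K$ is a sublattice with basis $x_1,\dots,x_k$, then $d(K)=\det(B(x_i,x_j))$, and $K^\#$ is the dual of $K$ with respect to $B$. We put $d=d(L)$. The local lattice $K_p$ is called {\it unimodular} if $p\nmid d(K)$. The symbol $\h$ denotes a binary $\z_p$-lattice with a basis $x,y$ such that $Q(\alpha x+\beta y)=\alpha\beta$, and such a basis is called a {\it hyperbolic pair}. Our references for the local theory of lattices are \cite{Ki} and \cite{OM}, and for quaternion orders we follow \cite{V}.

\section{Preliminaries}

The reduction map $SL_k(\z)\to SL_k(\z/M\z)$ is surjective for all $k$ and $M$. Hence oriented bases of $L_p$, given for finitely many primes $p$, can be approximated simultaneously by an oriented basis of $L$. We refer to this fact as {\it strong approximation}.

The next proposition is our only analytic tool. It is a version, for cosets, of known representation theorems (see \cite{DS} for rank $3$). We derive it in the form that we need.

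\begin{prop}\label{proprep}
Let $K$ be a sublattice of $L$ of rank $k\ge3$, and let $x\mapsto x'$ denote the orthogonal projection onto the space spanned by $K$. Let $P$ be a finite set of primes containing all prime divisors of $2d(K)$, and let $c$ be a positive integer. Then there is a constant $N_0=N_0(K,P,c)>0$ with the following property. Let $b\in L$ and $n\in\z$ satisfy $N:=n-Q(b-b')\ge N_0$, and assume that
\begin{enumerate}[(i)]
\item for each $p\in P$, there is an $x\in b+K_p$ with $Q(x)=n$ and $B(x,K_p)\not\subset p^c\z_p$;
\item if $k=3$, then $\ord_\ell N$ is odd for some prime $\ell\notin P$.
\end{enumerate}
Then there are at least $N^{1/3}$ vectors $x\in b+K$ such that $Q(x)=n$ and $x'\notin pK_p$ for every prime $p\notin P$.
\end{prop}

\begin{proof}
Put $\nu=b'\in K^\#$ and $\delta=2d(K)$. Then $\delta N\in\z$. The projection identifies the vectors of norm $n$ in $b+K$ with the vectors of norm $N$ in $\nu+K$. Let $r(N,\nu)$ be their number. Since $K^\#/K$ is finite, the estimates below are uniform in $\nu$.

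The theta series $\sum_{\xi\in\nu+K}e^{2\pi i\delta Q(\xi)z}$ is a modular form of weight $k/2$ for $\Gamma_1(\Lambda)$, where every prime factor of $\Lambda$ divides $\delta$. Its Eisenstein part is given by Siegel's formula for cosets \cite{vB,Sh}. Thus
\begin{equation}\label{asym}
r(N,\nu)=\gamma N^{k/2-1}\prod_p\beta_p(N,\nu)+u(N,\nu)+O\big(N^{k/2-1-1/30}\big),
\end{equation}
where $\gamma>0$ depends only on $K$, and
$$
\beta_p(N,\nu)=\lim_{j\to\infty}p^{-j(k-1)}\big|\{\xi\in(\nu+K_p)/p^jK_p: Q(\xi)-N\in p^j\z_p\}\big|.
$$
The term $u(N,\nu)$ occurs only for $k=3$. It comes from unary theta functions (see \cite{KK}), and it vanishes unless $\delta N$ is a square times a divisor of $\Lambda$. For $k\ge4$, the error term follows from the usual bounds for cusp forms. For $k=3$, it follows from the bound $O(m^{13/28+\epsilon})$ for the $m$-th coefficient of a cusp form of weight $3/2$ orthogonal to the unary theta functions. This is Duke's theorem \cite{Du} for squarefree $m$, and it extends to all $m$ by the Shimura lift and Deligne's bound (see \cite{Ci,DS}).

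By M\"obius inversion, the number of vectors that we want is
$$
r^*=\sum_m\mu(m)\,r(N/m^2,\bar m\nu).
$$
Here $m$ runs over the positive integers with $m^2\mid\delta N$ and with no prime factor in $P$, and $m\bar m\equiv1\Mod\delta$. By (ii), all the terms $u(N/m^2,\bar m\nu)$ vanish. Also $\beta_p(N/m^2,\bar m\nu)=\beta_p(N,\nu)$ if $p\nmid m$. Hence \eqref{asym} gives
$$
r^*=\gamma N^{k/2-1}\prod_{p\in P}\beta_p(N,\nu)\prod_{p\notin P}\beta_p^*+O\big(N^{k/2-1-1/30+\epsilon}\big),
$$
where $p^{k-1}\beta_p^*$ is the number of nonzero $\xi\in K/pK$ with $Q(\xi)\equiv N\Mod p$.

For $p\in P$, condition (i) and Hensel's lemma give $\beta_p(N,\nu)\ge p^{-ck}$. Now let $p\notin P$. If $p\mid\delta N$, then $\beta_p^*\ge1-p^{-1}$. If $p\nmid\delta N$, then $\beta_p^*\ge1-p^{-2}$ for $k\ge4$, while $\beta_p^*=1+\chi(p)/p$ for $k=3$, where $\chi$ is the character of $\q(\sqrt{-\delta N})$. By Siegel's lower bound for $L(1,\chi)$, we have $\prod_{p\notin P}\beta_p^*\gg N^{-\epsilon}$ in all cases. Therefore $r^*\gg N^{k/2-1-\epsilon}$ for large $N$, and the proposition follows.
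\end{proof}

\begin{lem}\label{lemhensel}
Let $x,e\in L_p$ and $n\in\z_p$.
\begin{enumerate}[(i)]
\item If $\ord_pB(x,e)<c$ and $Q(x)\equiv n\Mod{p^m}$ with $m\ge2c$, then $Q(x+te)=n$ for some $t\in p^{m-c}\z_p$.
\item If $B(x,e)$ is a unit and $p\mid Q(e)$, then $Q(x+te)=n$ for some $t\in\z_p$.
\end{enumerate}
In both cases, $\ord_pB(x+te,e)=\ord_pB(x,e)$.
\end{lem}

\begin{proof}
Apply Hensel's lemma to $Q(e)t^2+B(x,e)t+Q(x)-n$, whose derivative is $B(x+te,e)$.
\end{proof}

We call a basis $e_1,\dots,e_r$ of $L_p$ {\it generic} if the numbers $B(e_i,e_j)$ with $i<j$ are pairwise distinct. For $r\ge3$, no vector of a generic basis is orthogonal to all the others.

\begin{lem}\label{lemgeneric}
If $r\ge4$, then every oriented basis of $L_p$ is a limit of generic oriented bases of the same type.
\end{lem}

\begin{proof}
Let $(n_1,\dots,n_r)$ be the type. For $x=(x_{ij})_{i<j}$, let $G(x)$ be the symmetric matrix with diagonal entries $2n_i$ and off-diagonal entries $x_{ij}$, and put $F(x)=\det G(x)-d$. The Gram matrix of the given basis is $G_0=G(x^0)$ for some zero $x^0$ of $F$.

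Let $x$ be a zero of $F$ close to $x^0$, and define $g=(G_0^{-1}G(x))^{1/2}$ by the binomial series. Then ${}^tgG_0=G_0g$, so that ${}^tgG_0g=G(x)$. Since $(\det g)^2=1$ and $g$ is close to the identity, we have $g\in SL_r(\z_p)$. Thus it is enough to approximate $x^0$ by zeros of $F$ with pairwise distinct coordinates.

The partial derivatives of $F$ are twice the off-diagonal cofactors of $G(x)$. Hence a zero $x$ of $F$ is singular only if $G(x)^{-1}$ is diagonal, that is, only if $x=0$. Suppose that $x^0=0$. Then all $n_i$ are nonzero, and the lowest homogeneous part of $F$ is
$$
F_2(x)=-d\sum_{i<j}\frac{x_{ij}^2}{4n_in_j}.
$$
This nondegenerate form has at least $6$ variables, so it has a nonzero isotropic vector $\xi$ over $\q_p$. Choose $\eta$ which is not orthogonal to $\xi$ with respect to $F_2$. The polynomial $t^{-2}F(t(\xi+u\eta))$ vanishes at $(t,u)=(0,0)$, and its derivative in $u$ does not vanish there. By the implicit function theorem, $F$ has nonzero zeros arbitrarily close to $0$. So we may assume that $x^0$ is nonsingular.

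Near $x^0$, the zero set of $F$ is then a graph, expressing one coordinate as a continuous function of the others on a ball $U$. Let $\Pi$ be one of the hyperplanes $x_{ij}=x_{kl}$. The points of $U$ over which the graph meets $\Pi$ form a closed set. If this set contained a ball, then $F$ would vanish on a nonempty open subset of $\Pi$, and hence on $\Pi$. This is impossible, because $F(t,\dots,t)$ has leading term $(-1)^{r-1}(r-1)t^r$. A finite union of closed nowhere dense sets is nowhere dense, and the lemma follows.
\end{proof}

\begin{lem}\label{lemsplit}
Suppose that $L_p\simeq\h\perp\h\perp J$, where $J$ may be zero, and let $n_1,\dots,n_r\in\z_p$.
\begin{enumerate}[(i)]
\item There is an oriented basis of $L_p$ of type $(n_1,\dots,n_r)$.
\item If $r=4$, $p\ge5$ and $1\le i\le4$, then this basis can be chosen so that the Gram matrix of the three vectors other than the $i$-th is singular.
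\end{enumerate}
\end{lem}

\begin{proof}
Let $x_1,y_1$ and $x_2,y_2$ be hyperbolic pairs for the two planes, and let $w_5,\dots,w_r$ be a basis of $J$. For (i), take
$$
x_1+n_1y_1,\quad x_1+n_2y_1+y_2,\quad x_2+n_3y_2,\quad x_2+n_4y_2+\lambda y_1,
$$
followed by $w_j+x_1+(n_j-Q(w_j))y_1$ for $5\le j\le r$. These vectors have the required norms. Their determinant is a fixed unit times $(n_2-n_1)(n_4-n_3)-\lambda$, so it equals $1$ for a suitable $\lambda\in\z_p$.

For (ii), we may assume that $i=4$. Choose $\tau\in\{1,2\}$ with $\tau^2\not\equiv n_1n_2\Mod p$, and take
$$
x_2+n_1y_2,\quad \tau^{-1}n_2x_2+\tau y_2,\quad x_2+n_3y_2+\lambda y_1,\quad x_1+n_4y_1.
$$
The determinant is a fixed unit times $\lambda$, and we choose $\lambda$ to make it $1$. The span of the first three vectors contains $y_1$ and is orthogonal to $y_1$.
\end{proof}

\section{Bases with norms in infinite sets}

In this section, we prove the local-global principle in rank at least $4$ and apply it to quaternion orders. The first lemma changes the norm of one basis vector and leaves the other vectors fixed.

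\begin{lem}\label{lemstep}
Let $r\ge4$, let $b_1,\dots,b_r$ be a basis of $L$, and fix an index $i$. Let $H$ be the sublattice spanned by the $b_j$ with $j\ne i$. Let $\Sigma$ be a finite set of primes containing all prime divisors of $2d$, and let $c,m$ be positive integers with $m\ge2c$. Assume that
\begin{enumerate}[(a)]
\item for each $p\in\Sigma$, there is a $j\ne i$ with $\ord_pB(b_i,b_j)<c$;
\item if $r=4$, then $d(H)$ has a prime factor $q\equiv-1\Mod{8\prod_{p\in\Sigma}p}$.
\end{enumerate}
Put $M=\prod_{p\in\Sigma}p^{m-c}$. If $n$ is sufficiently large and $n\equiv Q(b_i)\Mod{p^m}$ for all $p\in\Sigma$, then $b_i+MH$ contains a vector of norm $n$.
\end{lem}

\begin{proof}
Put $D=d(H)$. We apply Proposition \ref{proprep} with $K=MH$ and $b=b_i$, with $P$ the set of prime divisors of $MD$, and with $m$ in place of $c$. Since $d=2D\,Q(b-b')$, we have
$$
N=\frac{2nD-d}{2D}.
$$

For $p\in\Sigma$, condition (i) follows from (a) and Lemma \ref{lemhensel}(i) with $e=b_j$. Let $p\in P-\Sigma$. Then $p\mid D$, $p\nmid2d$ and $K_p=H_p$. There is an $e\in H-pH$ with $B(e,H)\subset p\z$. In particular, $p\mid Q(e)$. Since $L_p$ is unimodular and $e\notin pL$, the integer $B(b_i,e)$ is prime to $p$. Now condition (i) follows from Lemma \ref{lemhensel}(ii).

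It remains to check condition (ii) when $r=4$. By quadratic reciprocity, every prime in $\Sigma$ is a square modulo $q$, whereas $-1$ is not. Hence the positive integer $2nD-d$, which is congruent to $-d$, is a nonsquare modulo $q$. So it has a prime factor $\ell$ which occurs to an odd power and is a nonsquare modulo $q$. Then $\ell\notin\Sigma$. Moreover $\ell\nmid D$, for otherwise $\ell$ would divide $d$. Thus $\ell\notin P$ and $\ord_\ell N$ is odd.
\end{proof}

\begin{thm}\label{thmsets}
Let $L$ be a lattice of rank $r\ge4$, and let $S_1,\dots,S_r$ be sets of positive integers. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $C$, there is an eligible tuple in $S_1\times\cdots\times S_r$ all of whose entries exceed $C$.
\item For every $C$, there is a basis $v_1,\dots,v_r$ of $L$ with $Q(v_i)\in S_i$ and $Q(v_i)>C$ for all $i$.
\end{enumerate}
In particular, if $S$ is an infinite set of eligible integers, then $L$ has a basis with norms in $S$.
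\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and fix $C$.

We first define finite sets of primes $\Sigma_0\supset\Sigma_1\supset\cdots\supset\Sigma_r$. Let $\Sigma_r$ be the set of prime divisors of $2d$. If $r\ge5$, put $\Sigma_i=\Sigma_r$ for all $i$. If $r=4$, then for $i=4,3,2,1$ in turn, we use Dirichlet's theorem to choose a prime
$$
q_i\equiv-1\Mod{8\textstyle\prod_{p\in\Sigma_i}p},
$$
and we put $\Sigma_{i-1}=\Sigma_i\cup\{q_i\}$. Since $d$ is a nonzero square modulo $q_i$, we have $L_{q_i}\simeq\h\perp\h$.

Choose eligible tuples $(n_1^{(k)},\dots,n_r^{(k)})\in S_1\times\cdots\times S_r$ whose entries tend to infinity with $k$. After passing to a subsequence, we may assume that they converge in $\z_p^r$ for each $p\in\Sigma_0$. Since $SL_r(\z_p)$ is compact, the limit is the type of an oriented basis $e_{1,p},\dots,e_{r,p}$ of $L_p$. When $r=4$ and $p=q_i$, we take this basis from Lemma \ref{lemsplit}(ii), so that
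\begin{equation}\label{degenerate}
\det\big(B(e_{j,q_i},e_{l,q_i})\big)_{j,l\ne i}\equiv0\Mod{q_i}.
\end{equation}
By Lemma \ref{lemgeneric}, we may make all these bases generic without disturbing \eqref{degenerate}. Choose $c$ so that for all $p\in\Sigma_0$ and all $i$, there is a $j\ne i$ with $\ord_pB(e_{i,p},e_{j,p})<c$. Put $m_i=(r+2-i)c$.

We claim that for each $i=0,1,\dots,r$, there is a basis $b_1,\dots,b_r$ of $L$ such that
\begin{equation}\label{induct}
\begin{array}{ll}
b_j\equiv e_{j,p}\Mod{p^{m_i}L_p}&\text{for all $j$ and all $p\in\Sigma_i$},\\[0.3em]
Q(b_j)\in S_j\ \text{ and }\ Q(b_j)>C&\text{for all $j\le i$}.
\end{array}
\end{equation}
For $i=0$, this is strong approximation. Suppose that we have such a basis for $i-1$. We apply Lemma \ref{lemstep} to the index $i$, with $\Sigma=\Sigma_i$ and $m=m_{i-1}$. Condition (a) holds by the choice of $c$. If $r=4$, then $q_i\in\Sigma_{i-1}$, and \eqref{degenerate} gives condition (b) with $q=q_i$. For large $k$, we have
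$$
n_i^{(k)}\equiv Q(e_{i,p})\equiv Q(b_i)\Mod{p^{m_{i-1}}}\quad\text{for all $p\in\Sigma_i$}.
$$
Hence, for large $k$, the lemma gives a vector of norm $n_i^{(k)}>C$ in $b_i+MH$, where $M=\prod_{p\in\Sigma_i}p^{m_i}$. Replacing $b_i$ by this vector, we obtain a basis satisfying \eqref{induct}. The case $i=r$ of the claim is (ii).
\end{proof}

Now let $\mathcal O$ be a maximal order in a definite quaternion algebra $\mathcal A$ over $\q$. We regard a nonzero left ideal $I$ of $\mathcal O$ as a lattice of rank $4$, with $Q(x)=\nrd(x)/\nrd(I)$.

\begin{lem}\label{lemquat}
Every quadruple of positive integers prime to the discriminant of $\mathcal A$ is eligible for $I$.
\end{lem}

\begin{proof}
Let $(n_1,\dots,n_4)$ be the quadruple. The ideal $I$ is locally principal, so $(I_p,Q)$ is isometric to $(\mathcal O_p,\epsilon\nrd)$ for some $\epsilon\in\z_p^\times$. If $\mathcal A$ is split at $p$, then $\mathcal O_p\simeq M_2(\z_p)$. Hence $I_p\simeq\h\perp\h$, and Lemma \ref{lemsplit}(i) applies.

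Suppose that $\mathcal A$ is ramified at $p$. Let $R=\z_p[\omega]$ be the ring of integers of the unramified quadratic extension of $\q_p$, with norm map $\Nm$. Then
$$
I_p\simeq R\oplus R,\qquad Q(u,v)=\epsilon(\Nm u-p\Nm v).
$$
Put $(v_1,v_2,v_3,v_4)=(0,0,1,\lambda\omega)$ with $\lambda\in\z_p^\times$. Since $\Nm(R^\times)=\z_p^\times$, there are $u_i\in R^\times$ with $Q(u_i,v_i)=n_i$, and $u_1,u_2$ can be chosen independently of $\lambda$. The units of norm $1$ occupy $p+1\ge3$ classes modulo $p$, at most two of which meet $\z_p$. After multiplying $u_2$ by such a unit, we may therefore assume that $u_1,u_2$ form a basis of $R$. The determinant of the four vectors $(u_i,v_i)$ is then a fixed unit times $\lambda$, and we choose $\lambda$ to make it $1$.
\end{proof}

\begin{thm}\label{thmquat}
Let $S$ be an infinite set of positive integers prime to the discriminant of $\mathcal A$.
\begin{enumerate}[(i)]
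\item Every nonzero left ideal $I$ of $\mathcal O$ has a $\z$-basis of elements $x$ with $\nrd(x)/\nrd(I)\in S$. In particular, $\mathcal O$ has a $\z$-basis with reduced norms in $S$.
\item The order $\mathcal O$ has a $\z$-basis $1,\alpha,\beta,\gamma$ with $\nrd(\alpha),\nrd(\beta),\nrd(\gamma)\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{thmsets} and Lemma \ref{lemquat}. For (ii), we run the proof of Theorem \ref{thmsets} with $L=\mathcal O$ and the eligible tuples $(1,n,n,n)$, $n\in S$. Each $e_{1,p}$ has reduced norm $1$, so left multiplication by $e_{1,p}^{-1}$ is an isometry of $\mathcal O_p$ of determinant $1$. Hence we may assume that $e_{1,p}=1$ for all $p\in\Sigma_0$. By strong approximation for $\mathcal O/\z$, there is a basis with $b_1=1$ which satisfies the congruences in \eqref{induct} for $i=1$. We then carry out the steps $i=2,3,4$, none of which changes $b_1$.
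\end{proof}

\begin{rmk}
Let $E$ and $E'$ be supersingular elliptic curves over $\overline{\mathbb F}_p$, and let $\ell\ne p$ be a prime. By Deuring's correspondence \cite[Chapter 42]{V} and Theorem \ref{thmquat}, the group $\operatorname{Hom}(E,E')$ has a basis of four isogenies of $\ell$-power degree. Likewise, $\operatorname{End}(E)$ has a basis consisting of the identity and three endomorphisms of $\ell$-power degree.
\end{rmk}

Next we show that the assumption $r\ge4$ is needed. The obstruction is of the kind found by Jones and Pall \cite{JP} for representations of squares by ternary forms.

\begin{prop}\label{propthree}
Let $L=\z^3$ with $Q(x,y,z)=x^2+8y^2+8z^2$, and let $S=\{5^{6k}:k\ge1\}$. Then every $n\in S$ is eligible, but the vectors with norms in $S$ do not generate $L$.
\end{prop}

\begin{proof}
Write $n=m^2$ with $m=5^{3k}$. Over $\z_2$, the vectors
$$
(m,0,0),\quad\big(\sqrt{n-8},\,1,\,0\big),\quad\big(\sqrt{n-8/n},\,0,\,1/m\big)
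$$
form an oriented basis of type $(n,n,n)$. Let $p$ be odd. Any symmetric $3\times3$ matrix over $\z_p$ of determinant $64$ is equivalent to $\operatorname{diag}(1,8,8)$ by a matrix of determinant $\pm1$. So it is enough to find such a matrix with all diagonal entries equal to $n$. In terms of its off-diagonal entries $a,b,c$, we have to solve
$$
nb^2-2abc+nc^2=n^3-na^2-64.
$$
If $p\ge7$, choose $a\in\{0,2n\}$ so that the right hand side is a unit. The left hand side is then a unimodular binary form in $b$ and $c$, which represents all units. If $p=5$, take $a=b=1$ and solve for $c$ by Hensel's lemma. If $p=3$, take $a=0$. Since $n\equiv1\Mod9$, we have $\ord_3(n^3-64)=2$, and the equation is soluble. Thus $n$ is eligible.

We claim that $y\equiv z\Mod2$ whenever $x^2+8y^2+8z^2=m^2$. Suppose that $y^2+z^2$ is odd. After changing the sign of $x$, we may write $m-x=4u$ and $m+x=2w$ with positive integers $u$ and $w$. Then
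$$
uw=y^2+z^2\quad\text{and}\quad 2u+w=m.
$$
So $u$ and $w$ are odd, and they have no common prime factor other than $5$. Hence every prime congruent to $3$ modulo $4$ occurs in $w$ to an even power, and $w\equiv1\Mod4$. This gives $m\equiv3\Mod4$, which is false. Therefore all vectors with norms in $S$ lie in a sublattice of index $2$.
\end{proof}

\begin{rmk}
The principle of Goren and Love \cite[Section 2.1]{GL} implies the following statement for $r\ge4$ and primitive $Q$. If $S$ is infinite, and $L_p$ has a basis of vectors of norm $n$ for all $p$ and all $n\in S$, then the vectors with norms in $S$ generate $L$. Their deduction of this statement does not use the rank. So Proposition \ref{propthree} shows that their principle is false for $r=3$.

The statement does hold for $r=3$ if $S$ meets every square class in a finite set. Indeed, fix a prime $p$, and apply Proposition \ref{proprep} with $K=pL$ and $P$ the set of prime divisors of $2dp$. Take $n\in S$ large, and take $b$ congruent modulo $p$ to a vector of a basis of $L_p$ with norms $n$. Condition (i) holds with $c$ independent of $n$, because $d\in B(x,L_q)$ for every prime $q$ and every primitive $x\in L_q$. Condition (ii) holds for all but finitely many $n\in S$. Hence the vectors with norms in $S$ generate $L/pL$ for every $p$, and so they generate $L$.
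\end{rmk}

\section{Bases of vectors of equal norm}

In the proof of Theorem \ref{thmsets}, each norm has to be large in terms of the previous ones. In this section, we assume that $r\ge6$ and make all the norms equal. Put $s=r-3$. We look for a basis of the form
$$
v+a_1,\ \dots,\ v+a_s,\ v,\ y,\ z,
$$
where $a_1,\dots,a_s$ stay fixed as the norm grows. We first find $v$. Then we choose $y$ and $z$ modulo the span $A$ of the $a_i$, and finally we correct their norms by vectors of $A$. For the last step, the images of $y$ and $z$ in $L/A$ must be shorter than the image of $v$. This is the purpose of the next lemma, in which $\z^3$ carries the standard inner product.

\begin{lem}\label{lemshort}
For any positive integer $M$ and any $\epsilon>0$, there is an $R\ge1$ with the following property. Let $x\in\z^3$ be a primitive vector which is orthogonal to no $u\in\z^3$ with $0<|u|<R$. Let $y_0,z_0\in\z^3$ satisfy $\det(x,y_0,z_0)\equiv1\Mod M$. Then there are $y,z\in\z^3$ such that
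$$
\det(x,y,z)=1,\qquad(y,z)\equiv(y_0,z_0)\Mod M,\qquad|y|,|z|\le\epsilon|x|.
$$
\end{lem}

\begin{proof}
For a primitive $w\in\z^3$, the integral vectors orthogonal to $w$ form a plane lattice $w^\perp$ of covolume $|w|$. It has a basis for which the product of the lengths is at most $2|w|$. Hence $x^\perp$ has a basis with lengths between $R$ and $\rho:=2|x|/R$. In particular $\rho\ge1$, and every point of the plane spanned by $x^\perp$ is within distance $\rho$ of $x^\perp$.

By strong approximation for $\z^3/\z x$, there is a pair $(y_1,z_1)\equiv(y_0,z_0)\Mod M$ with $\det(x,y_1,z_1)=1$. The component of the cross product $y_1\times z_1$ along $x$ has length $1/|x|$. So we can choose $u\in x^\perp$ such that $w=y_1\times z_1+Mu$ satisfies
$$
w\cdot x=1\quad\text{and}\quad|w|\le1+M\rho\le2M\rho.
$$
The vectors $y_2=y_1-M(u\cdot y_1)x$ and $z_2=z_1-M(u\cdot z_1)x$ are orthogonal to $w$, and $\det(x,y_2,z_2)=1$. Hence they form a basis of $w^\perp$.

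On the other hand, $w^\perp$ has a basis $y_3,z_3$ with lengths at most $2|w|\le4M\rho$. After a change of sign, $(y_2,z_2)=(y_3,z_3)g$ for some $g\in SL_2(\z)$. There is a $g'\in SL_2(\z)$ with $g'\equiv g\Mod M$ whose entries are bounded in absolute value by a constant $C_M$ depending only on $M$. The pair $(y,z)=(y_3,z_3)g'$ has the required determinant and residues, and
$$
|y|,|z|\le8C_MM\rho=16C_MM|x|/R.
$$
So any $R\ge\max(1,16C_MM/\epsilon)$ will do.
\end{proof}

Let $\mathcal N$ be an increasing sequence of eligible integers which converges in $\z_p$ for every prime $p$, say to $\hat n_p$. Given $a_1,\dots,a_s\in L_p$, we call a triple $(v,y,z)$ of vectors in $L_p$ a {\it $p$-adic completion} of $a_1,\dots,a_s$ if
\begin{enumerate}[(C1)]
\item $\det(a_1,\dots,a_s,v,y,z)=1$;
\item $B(v,a_i)=-Q(a_i)$ for all $i$;
\item $Q(v)=Q(y)=Q(z)=\hat n_p$;
\item neither $y$ nor $z$ is orthogonal to all the $a_i$.
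\end{enumerate}
Note that (C2) says that $Q(v+a_i)=Q(v)$.

\begin{lem}\label{lemopen}
For every prime $p$, there is a nonempty open subset of $L_p^s$ in which every tuple $(a_1,\dots,a_s)$ has a $p$-adic completion.
\end{lem}

\begin{proof}
By compactness and Lemma \ref{lemgeneric}, there is a generic oriented basis $e_1,\dots,e_r$ of $L_p$ of type $(\hat n_p,\dots,\hat n_p)$. Put $a_i^0=e_i-e_{s+1}$ for $1\le i\le s$. By genericity, $B(e_{s+2},a_1^0)$ and $B(e_{s+3},a_1^0)$ are nonzero. So $(e_{s+1},e_{s+2},e_{s+3})$ is a completion of $a_1^0,\dots,a_s^0$.

Let each $a_i$ be sufficiently close to $a_i^0$. The linear forms $B(\cdot,a_1^0),\dots,B(\cdot,a_s^0)$ and $B(\cdot,e_{s+1})$ are linearly independent. By the implicit function theorem, there is a $v$ close to $e_{s+1}$ which satisfies (C2) and $Q(v)=\hat n_p$. Put $z=e_{s+3}$ and $y=\lambda e_{s+2}+ta_1$. Condition (C1) determines $\lambda$, which is close to $1$. Lemma \ref{lemhensel}(i) then gives a $t$ with $Q(y)=\hat n_p$ and $B(y,a_1)\ne0$. Since also $B(z,a_1)\ne0$, the triple $(v,y,z)$ is a completion.
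\end{proof}

When we pass to global vectors $a_i$, new primes divide the discriminant of their span. The following lemma deals with these primes.

\begin{lem}\label{lemA}
There are vectors $a_1,\dots,a_s$, forming part of a basis of $L$, with the following properties. Let $A$ be their span, let $D=d(A)$, and let $h\in A\otimes\q$ be the vector with $B(h,a_i)=-Q(a_i)$ for all $i$.
\begin{enumerate}[(i)]
\item For every prime $p\mid2dD$, the vectors $a_1,\dots,a_s$ have a $p$-adic completion.
\item There is a prime $\ell\nmid2dD$ such that $\ord_\ell(\hat n_\ell-Q(h))=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a prime $\ell\nmid2d$, and write $4(\hat n_\ell-\ell)$ as a sum of $s$ units of $\z_\ell$. Since $L_\ell$ is unimodular of rank greater than $s$, it contains pairwise orthogonal vectors $a_1,\dots,a_s$ whose norms are these units. For these local vectors, $D$ is a unit, $h=-\frac12\sum a_i$, and $Q(h)=\hat n_\ell-\ell$. Hence the conditions $\ell\nmid D$ and $\ord_\ell(\hat n_\ell-Q(h))=1$ hold on a neighborhood of this tuple in $L_\ell^s$.

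This tuple extends to an oriented local basis, and so do the tuples in Lemma \ref{lemopen}. By strong approximation, there is a basis $a_1,\dots,a_r$ of $L$ whose first $s$ vectors satisfy (ii), and satisfy (i) for all $p\mid2d$. Moreover, there is a positive integer $M_0$, with the same prime factors as $2d\ell$, such that these properties persist when the $a_i$ are changed modulo $M_0L$. We make two such changes.

Let $H$ be the span of the $a_j$ with $1\le j\le r$ and $j\ne2$, and let $p\nmid M_0$. Then $Q$ does not vanish identically modulo $p$ on $a_2+H$. Otherwise, the identity
$$
2Q(u)=Q(a_2+u)+Q(a_2-u)-2Q(a_2)
$$
would make $H/pH$ a totally isotropic hyperplane in the nondegenerate space $L/pL$. By the Chinese remainder theorem, we may add a vector of $M_0H$ to $a_2$ so that no prime $p\nmid M_0$ divides both $Q(a_1)$ and $Q(a_2)$. From now on, $A$ and $D$ are fixed.

Let $p$ be a prime with $p\mid D$ and $p\nmid M_0$. There is an $e_p\in A-pA$ with $B(e_p,A)\subset p\z$, and by the first change, there is an $f_p\in A$ with $p\nmid Q(f_p)$. These two vectors are independent modulo $p$, because $p\mid Q(e_p)$. Since $s\ge3$, the pair $f_p,e_p-f_p$ extends to a basis of $A_p$ of determinant $1$ with respect to $a_1,\dots,a_s$. By strong approximation for $A$, we may change the basis $a_1,\dots,a_s$ of $A$, without changing it modulo $M_0$, so that
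$$
a_1\equiv f_p,\quad a_2\equiv e_p-f_p\Mod{pA}
$$
for all these primes $p$. Put $e=a_1+a_2$. For each such $p$, we now have
\begin{equation}\label{radical}
B(e,A)\subset p\z,\qquad p\mid Q(e),\qquad Q(a_1)+Q(a_2)\equiv2Q(f_p)\not\equiv0\Mod p.
\end{equation}

It remains to construct a completion at such a prime $p$. Since $L_p$ is unimodular and $A_p$ is a direct summand of the module $L_p$, every linear map $A_p\to\z_p$ is the restriction of $B(w,\cdot)$ for some $w\in L_p$. Hence there is a $v\in L_p$ satisfying (C2). For the same reason, there is an $e'\equiv e\Mod{pL_p}$ orthogonal to $A$. By \eqref{radical}, $B(v,e)=-Q(a_1)-Q(a_2)$ is a unit, and so is $B(v,e')$. By Lemma \ref{lemhensel}(ii), we may add a multiple of $e'$ to $v$ so that $Q(v)=\hat n_p$. This does not affect (C2).

Since $B(v,e)$ is a unit, $v$ does not lie in $A_p+pL_p$. So there are $y,z\in L_p$ satisfying (C1). After adding $v$ to them if necessary, we may assume that $B(y,e)$ and $B(z,e)$ are units. By Lemma \ref{lemhensel}(ii) again, we can add multiples of $e$ to $y$ and $z$ so that (C3) and (C4) hold.
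\end{proof}

\begin{thm}\label{thmequal}
Let $L$ be a lattice of rank $r\ge6$. For every sufficiently large integer $n$, there is a basis of $L$ consisting of vectors of norm $n$ if and only if $n$ is eligible.
\end{thm}

\begin{proof}
Suppose that there is no such basis for infinitely many eligible $n$. By a diagonal argument, these integers contain an increasing sequence $\mathcal N$ which converges in every $\z_p$. Take $a_1,\dots,a_s$, $A$, $D$, $h$ and $\ell$ from Lemma \ref{lemA}. Let $P$ be the set of prime divisors of $2dD$, and let
$$
K=\{x\in L:B(x,A)=0\}.
$$
This lattice has rank $3$. For $p\notin P$, we have $L_p=A_p\perp K_p$, and both summands are unimodular.

For each $p\in P$, fix a completion $(v_p,y_p,z_p)$. Since $v_p\notin A\otimes\q_p$, we have $B(v_p,K_p)\ne0$. Choose $c$ so that for all $p\in P$, none of
$$
B(v_p,K_p),\quad B(y_p,A_p),\quad B(z_p,A_p)
$$
is contained in $p^c\z_p$. Put $M=\prod_{p\in P}p^{2c}$, and fix two distinct primes $\ell_1,\ell_2\notin P$.

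Write $\bar x$ for the image of $x$ in $L/A$. We identify $L/A$ with $\z^3$ in such a way that $\det(\bar v,\bar y,\bar z)=\det(a_1,\dots,a_s,v,y,z)$. Let $\bar Q(\bar x)$ be the norm of the component of $x$ orthogonal to $A$. This is a positive definite form on $\z^3$, so there is an $\epsilon>0$ such that $|\bar y|\le\epsilon|\bar v|$ implies $\bar Q(\bar y)\le\frac12\bar Q(\bar v)$. Let $R$ be given by Lemma \ref{lemshort} for this $\epsilon$ and the modulus $M\ell_1^2\ell_2^2$. All these choices are independent of $n$. Now let $n\in\mathcal N$ be sufficiently large. In particular,
$$
n\equiv\hat n_p\Mod{p^{3c}}\ \ \text{for all $p\in P$},\qquad\ord_\ell(n-Q(h))=1.
$$

{\bf Step 1. The vector $v$.} The linear system (C2) is soluble in every $L_p$: take $v_p$ if $p\in P$, and $h$ otherwise. Hence it is soluble in $L$. Its solutions in $L$ form a coset of $K$, so there is a solution $v_0\in L$ with $v_0-v_p\in MK_p$ for all $p\in P$.

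We apply Proposition \ref{proprep} to the sublattice $MK$ and the vector $v_0$, with $3c$ in place of $c$. Here $N=n-Q(h)$, so condition (ii) holds. Condition (i) follows from Lemma \ref{lemhensel}(i), with $x=v_p$, a suitable $e\in K_p$, and $m=3c$. We obtain at least $N^{1/3}$ vectors $v\in v_0+MK$ with
\begin{equation}\label{vnorm}
Q(v)=Q(v+a_1)=\cdots=Q(v+a_s)=n,
\end{equation}
such that $\bar v$ is not divisible by any prime $p\notin P$. Since $\bar v\equiv\bar v_p\Mod p$ for $p\in P$, the vector $\bar v$ is primitive.

For a fixed nonzero $u\in\z^3$, the vectors $v\in v_0+MK$ with $u\cdot\bar v=0$ form either the empty set or a coset of a fixed binary lattice. By the divisor bound, such a coset contains $O(n^{1/4})$ vectors of norm $n$. Hence we can fix a $v$ as above such that $\bar v$ is orthogonal to no $u$ with $0<|u|<R$.

{\bf Step 2. The images of $y$ and $z$.} We prescribe a pair $(\bar y,\bar z)$ modulo $M\ell_1^2\ell_2^2$ so that $\det(\bar v,\bar y,\bar z)\equiv1$. For $p\in P$, we require
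\begin{equation}\label{yzcong}
(\bar y,\bar z)\equiv(\bar y_p,\bar z_p)\Mod{p^{2c}}.
\end{equation}
This gives the right determinant, because $\bar v\equiv\bar v_p\Mod{p^{2c}}$.

Over $\z_{\ell_1}$, the form $\bar Q$ is unimodular of rank $3$. So there is a basis consisting of a hyperbolic pair $f,g$ and a vector $w$ orthogonal to both. The vectors
$$
f+(n-\ell_1)g\quad\text{and}\quad f+(n-\ell_1-\bar Q(w))g+w
$$
have norm $n-\ell_1$ and are independent modulo $\ell_1$. Hence one of them is independent of $\bar v$ modulo $\ell_1$. We prescribe this vector for $\bar y$ modulo $\ell_1^2$, and then prescribe $\bar z$ modulo $\ell_1^2$ so that the determinant is $1$. We do the same modulo $\ell_2^2$, with the roles of $\bar y$ and $\bar z$ exchanged.

Since $\bar Q(\bar v)\le n$, Lemma \ref{lemshort} gives $\bar y,\bar z\in\z^3$ satisfying \eqref{yzcong} and
$$
\det(\bar v,\bar y,\bar z)=1,\qquad\bar Q(\bar y),\bar Q(\bar z)\le\frac n2,\qquad\ord_{\ell_1}(n-\bar Q(\bar y))=\ord_{\ell_2}(n-\bar Q(\bar z))=1.
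$$

{\bf Step 3. The vectors $y$ and $z$.} Let $b\in L$ have image $\bar y$. We apply Proposition \ref{proprep} to $b$ and the sublattice $A$, which has rank $s\ge3$. Recall that the constant $N_0$ does not depend on $b$. Here $N=n-\bar Q(\bar y)\ge n/2$, and condition (ii) holds with the prime $\ell_1$. Let $p\in P$. By \eqref{yzcong}, the coset $b+A_p$ contains a vector $x\equiv y_p\Mod{p^{2c}L_p}$. Then $Q(x)\equiv n\Mod{p^{2c}}$ and $B(x,A_p)\not\subset p^c\z_p$. So condition (i) follows from Lemma \ref{lemhensel}(i). Therefore $\bar y$ is the image of a vector $y\in L$ of norm $n$. In the same way, $\bar z$ is the image of a vector $z\in L$ of norm $n$.

The vectors $v+a_1,\dots,v+a_s,v,y,z$ have determinant $1$, and by \eqref{vnorm} they all have norm $n$. This contradicts the choice of $\mathcal N$.
\end{proof}

\begin{cor}
Let $r\ge6$.
\begin{enumerate}[(i)]
\item If $d(L)$ is odd and squarefree, then $L$ has a basis of vectors of norm $n$ for every sufficiently large $n$. In particular, all but finitely many shells of a positive definite even unimodular lattice contain a basis.
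\item For sufficiently large $n$, there is a matrix in $SL_r(\z)$ all of whose columns have length $\sqrt n$ if and only if $n$ is odd.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), each $L_p$ has a unimodular orthogonal summand of rank at least $5$, which is split by $\h\perp\h$. So every positive integer is eligible, by Lemma \ref{lemsplit}(i). An even unimodular lattice with $Q(x)=\frac12\,x\cdot x$ has $d=1$ and rank at least $8$.

In (ii), take $L=\z^r$ with $Q(x)=x\cdot x$. The vectors of even norm form a proper sublattice, so $n$ must be odd. Conversely, let $n$ be odd. For odd $p$, Lemma \ref{lemsplit}(i) applies. For $p=2$, multiplication by an integral quaternion of norm $n$ gives a basis $e_1,\dots,e_4$ of $\z_2^4$ of type $(n,n,n,n)$. Let $w_5,\dots,w_r$ be the remaining standard basis vectors, with $w_r$ multiplied by a unit so that $e_1,\dots,e_4,w_5,\dots,w_r$ is oriented. Every $2$-adic integer is a sum of four squares, so we can add a vector of $\z_2^4$ to each $w_j$ to make its norm equal to $n$. Thus $n$ is eligible. Both parts now follow from Theorem \ref{thmequal}.
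\end{proof}

\begin{rmk}
By Proposition \ref{propthree}, Theorem \ref{thmequal} is false for $r=3$. Its proof needs both $A$ and the orthogonal complement of $A$ to have rank at least $3$, and so it leaves the cases $r=4$ and $r=5$ undecided.
\end{rmk}

\end{document}
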